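# Stochastic patch models with arbitrarily degenerate noise: a complete ergodic classification in the logistic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hening, Nguyen and Yin proved that a population dispersing among $n$ patches converges in total variation, faster than any polynomial, if its stochastic growth rate is positive and the noise covariance $\Sigma$ is nonsingular. For logistic competition we replace nonsingularity by an explicit necessary and sufficient condition, for every $n$ and every irreducible dispersal matrix. For any $\Sigma\ne0$, the stationary law has a smooth density on an explicit affine subspace $L$. Convergence in total variation is exponential from every point of $L$ and fails from every other point. For general competition terms we prove exponential ergodicity under explicit conditions that allow $\Sigma$ to have rank one.

## 1. Introduction

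For $n\ge2$ consider the model of Hening, Nguyen and Yin [8],

$$dX_i=\Big(X_i\big(a_i-b_i(X_i)\big)+\sum_jD_{ji}X_j\Big)dt+X_i\,dE_i,\qquad i=1,\dots,n.\tag{1}$$

Here $E$ is a Brownian motion with covariance $\Sigma=(\sigma_{ij})$, so it takes values in $V=\operatorname{range}\Sigma$. Write $|x|=\sum_i|x_i|$. We keep these standing assumptions of [8]:

- $D$ is irreducible, with nonnegative off-diagonal entries and zero row sums.
- Each $b_i$ is locally Lipschitz, and $b_i(0)=0$.
- For some $\delta_0>0$, we have $\sum_ix_i(b_i(x_i)-a_i)\ge\delta_0|x|$ whenever $x\ge0$ and $|x|$ is large.

In particular, each $b_i$ is bounded below. Let $P_t$ be the semigroup on $\mathcal X=[0,\infty)^n\setminus\{0\}$. Let $r$ be the top Lyapunov exponent of (1) with $b=0$.

Products, powers, exponentials and inequalities of vectors are coordinatewise. With $A=D^\top+\operatorname{diag}(a_i-\sigma_{ii}/2)$, the Stratonovich form of (1) is
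$$dX=(AX-Xb(X))\,dt+X\circ dE.$$

### 1.1 Previous results

The main theorem of [8] (Theorem 2.1) assumes that $\Sigma$ is nonsingular and $r>0$. It gives an absolutely continuous invariant probability $\pi$, to which $P_t(x,\cdot)$ converges in total variation faster than any power of $t$.

For singular $\Sigma$, [8, Theorem 2.4] *assumes* irreducibility, aperiodicity and petiteness of compact sets. These hypotheses are checked only for two logistic patches [8, Theorem 2.6]. An exceptional two-patch case is described in [8, Theorem 2.7].

Later and related work includes the following.

- Nguyen and Strickler [14] proved extinction in time average when $r=0$, for nonsingular $\Sigma$ and positive competition terms.
- The persistence theories of Hening–Nguyen [7], Benaïm [2] and Benaïm–Bourquin–Nguyen [3] give exponential rates in total variation. They require nondegenerate noise, or an accessible point satisfying a Doeblin or Hörmander condition. In [3], Hörmander's condition is verified for food chains with noise on an end species, where the brackets are triangular.
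- Monotone methods [4, 5, 11] give weaker modes of convergence under sublinearity or order-mixing hypotheses. They do not give densities.

An exponential rate for nonsingular $\Sigma$ is therefore within reach of known methods. The remaining problem is to decide when a degenerate system (1) mixes. To my knowledge, this has not been settled beyond the two-patch results of [8].

### 1.2 New results

For probability measures on $\mathcal X$, let $d_{TV}(\mu,\nu)=\sup|\mu f-\nu f|$ over Borel functions $f:\mathcal X\to[0,1]$. Let $d_\uparrow$ be the same supremum over nondecreasing $f$. It dominates the Kolmogorov distance. We say that *convergence is exponential in $d$ on $Y$* if there are $C,\theta>0$ such that
$$d(P_t(x,\cdot),\pi)\le C\big(|x|+|x|^{-\theta}\big)e^{-t/C}\qquad(x\in Y,\ t\ge0).$$

First take logistic competition, $b_i(x)=\kappa_ix$ with $\kappa_i>0$. Put
$$\hat A_{ij}=\kappa_iA_{ij}/\kappa_j,\qquad c=\tfrac12\hat A\mathbf 1,\qquad q=\hat Ac-c^2.$$
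Call a partition of the patches **synchronous** if any two patches $i,j$ in the same block satisfy:

- **(S1)** $E_i=E_j$.
- **(S2)** $q_i=q_j$, and also $c_i=c_j$ unless $E_i=0$.
- **(S3)** $\sum_{k\in B}\hat A_{ik}=\sum_{k\in B}\hat A_{jk}$ for every other block $B$.

There is a coarsest synchronous partition $\mathcal P_*$ (see §3). Define
$$L=\{x\in\mathbb R^n:\ \kappa_ix_i-c_i=\kappa_jx_j-c_j\text{ whenever $i,j$ share a block of }\mathcal P_*\},$$
and put $L^\circ=L\cap(0,\infty)^n$.

**Theorem 1.** *Let $b_i(x)=\kappa_ix$, $r>0$ and $\Sigma\ne0$.*

*(a) There is a unique invariant probability $\pi$ on $\mathcal X$. Convergence is exponential in $d_\uparrow$ on $\mathcal X$.*

*(b) The set $L^\circ$ is invariant, and the diffusion on $L^\circ$ satisfies the parabolic Hörmander condition at every point. Moreover $\pi(L^\circ)=1$, and $\pi$ has a $C^\infty$ density with respect to Lebesgue measure on $L^\circ$.*

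*(c) Convergence is exponential in $d_{TV}$ on $L\cap\mathcal X$. If $x\in\mathcal X\setminus L$, then $d_{TV}(P_t(x,\cdot),\pi)=1$ for all $t$.*

**Corollary 2.** *For logistic competition, the following are equivalent.*

*(i) There is an absolutely continuous invariant probability to which $P_t(x,\cdot)$ converges in total variation for every $x>0$.*

*(ii) $r>0$, $\Sigma\ne0$, and all blocks of $\mathcal P_*$ are singletons.*

*When they hold, the convergence is exponential and the density is smooth on $(0,\infty)^n$.*

The blocks are singletons whenever no two patches receive identical noise. They are also singletons whenever the $q_i$ are distinct, which holds for all $a$ outside finitely many quadric hypersurfaces. Thus, for generic growth rates, one Brownian motion acting on one patch is enough. For $n=2$, the condition reduces to that of [8, Theorem 2.6].

The second theorem allows all the competition terms of [8], with no monotonicity or smoothness. An *edge* is a pair $(j,k)$ with $j\neq k$ and $D_{jk}>0$.

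**Theorem 3.** *Let $r>0$.*

*(a) Suppose that $V$ contains a nonzero vector $v\ge0$. Then there is a unique invariant probability $\pi$ on $\mathcal X$, and convergence is exponential in $d_\uparrow$ on $\mathcal X$.*

*(b) Suppose that $V$ contains a vector $v>0$, that $E_1,\dots,E_n$ are distinct, and that for some edge $(j,k)$ the difference $E_j-E_k$ is shared by no other edge. Then $\pi$ is absolutely continuous, and convergence is exponential in $d_{TV}$ on $\mathcal X$.*

Part (a) covers every nonzero $\Sigma$ with nonnegative entries. Part (b) covers every nonsingular $\Sigma$. It also covers the rank-one matrices $\Sigma=vv^\top$ for generic $v>0$. The conditions in Theorem 3 are sufficient; I do not claim that they are necessary.

The main new ingredient is the computation of the Hörmander distribution in §3. Partitions satisfying (S3), called almost equitable, are a known source of invariant subspaces and a known obstruction to controllability of linear networks [1, 13]. We show that a shifted version of them is the *only* obstruction for the logistic system.

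### 1.3 Two examples

**The space $L$ need not be linear.** Take $n=3$, $\kappa_i=1$, $E_1\ne0$ and $E_2=E_3=0$. Let $A_{21}=A_{31}$, $A_{23}=A_{32}=0$ and $A_{22}=-A_{33}=\alpha$. Then
$$\tfrac d{dt}(X_2-X_3-\alpha)=-(X_2+X_3)(X_2-X_3-\alpha),$$
and $L=\{x_2-x_3=\alpha\}$.

**Theorem 1 does not extend to general $b$, and the sign hypotheses in Theorem 3 cannot be dropped.** Take $n=2$, $E_2=-E_1\ne0$, $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $b_i(x)=x^2$. The product $p=X_1X_2$ satisfies
$$\dot p=(1-p)(X_1^2+X_2^2).$$
For the linearised equation $\dot p\ge2p$, so $r\ge1$. But the nondecreasing function $f=\mathbf 1_{\{x_1x_2\ge1\}}$ satisfies $P_tf=f$. Hence the laws $P_t(x,\cdot)$ have no common limit in $d_\uparrow$ or in $d_{TV}$.

## 2. Preliminaries

### 2.1 Pathwise solutions

For a continuous path $\omega$ in $V$ with $\omega_0=0$, put $\Phi_t(x,\omega)=e^{\omega_t}z_t$, where
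$$\dot z=e^{-\omega_t}A(e^{\omega_t}z)-z\,b(e^{\omega_t}z),\qquad z_0=x.\tag{2}$$
By Itô's formula, $X_t=\Phi_t(x,E)$. For piecewise smooth $\omega$, the function $\Phi$ solves $\dot x=Ax-xb(x)+\dot\omega x$. When $b=0$, write $\Phi_t(x,\omega)=M_t(\omega)x$, and put $M_t=M_t(E)$.

Equation (2) is cooperative and irreducible. Hence $\Phi_t$ preserves order, and it maps $\mathcal X$ into $(0,\infty)^n$ for $t>0$. If all the $b_i$ lie between $\beta_-(s)$ and $\beta_+(s)$ along the solution, comparison gives
$$e^{-\int_0^t\beta_+}M_t(\omega)x\le\Phi_t(x,\omega)\le e^{-\int_0^t\beta_-}M_t(\omega)x.\tag{3}$$
Solutions are therefore global. By Gronwall's lemma, $\Phi_t$ is Lipschitz on bounded sets of $(x,\omega)$, with the supremum norm on paths.

For open $O$, the function $P_t(\cdot,O)$ is thus lower semicontinuous. Since Wiener measure has full support, we obtain the following principle.

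> **(Steering.)** Let $K$ be compact, $O$ open and $t>0$. If for each $x\in K$ some $\omega$ satisfies $\Phi_t(x,\omega)\in O$, then $\inf_{x\in K}P_t(x,O)>0$.

The rescaled flow $\Phi^\varepsilon_t(y,\omega)=\varepsilon^{-1}\Phi_t(\varepsilon y,\omega)$ has competition term $b(\varepsilon\,\cdot)$. On bounded sets, this term and its Lipschitz constant are $O(\varepsilon)$. Duhamel's formula gives, for fixed $t$ and uniformly over bounded sets of $y\ge0$ and $\omega$,
$$\Phi^\varepsilon_t(y,\omega)-M_t(\omega)y=O(\varepsilon),\quad\text{with Lipschitz constant $O(\varepsilon)$ in }\omega.\tag{4}$$

### 2.2 Drift and coupling

The first lemma uses the small negative powers familiar from [2, 7].

**Lemma 4.** *Let $r>0$. There are $T,C_1>0$ and $\theta,\rho\in(0,1)$ such that $\Lambda(x)=|x|+|x|^{-\theta}$ satisfies*
$$P_{kT}\Lambda\le\rho^k\Lambda+C_1\quad(k\ge1),\qquad \sup_{t\ge0}P_t\Lambda(x)<\infty.$$

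*Proof.* By the Furstenberg–Kesten theorem, $t^{-1}\ln\|M_t\|\to r$ almost surely and in $L^1$. By (2) and irreducibility, every entry of $M_1$ is at least $C^{-1}\exp(-2n\sup_{s\le1}|E_s|)$. Hence, for $y\ge0$ with $|y|=1$,
$$\mathbb E\ln|M_{t+1}y|\ge\mathbb E\ln\|M_t\|-C.$$
So $t^{-1}\mathbb E\ln|M_ty|\to r$ uniformly in such $y$. Itô's formula then shows that
$$r=\int\big(a\cdot y-\tfrac12y^\top\Sigma y\big)\,\nu(dy)$$
for every invariant law $\nu$ of $M_ty/|M_ty|$. Thus $r$ is the growth rate of [8].

Choose $T$ with $\mathbb E\ln|M_Ty|\ge2$ for all these $y$. The process $\ln|M_ty|$ has bounded drift and diffusion coefficients, so its exponential moments at time $T$ are bounded uniformly in $y$. Taylor's formula gives $\mathbb E|M_Ty|^{-\theta}\le1-\theta$ for some small $\theta\in(0,1)$.

Let $\mathcal L$ be the generator of (1). The standing assumptions give $\mathcal L|x|\le C-\delta_0|x|$, so
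$$\mathbb E_x|X_t|\le e^{-\delta_0t}|x|+C.$$
Let $f\ge1$ be a smooth function of $|x|$, equal to $1/|x|$ near $0$ and constant for large $|x|$. Then $\mathcal Lf\le Cf$, so
$$\mathbb E_x|X_t|^{-1}\le Ce^{Ct}(1+|x|^{-1}).\tag{5}$$

The variables $(|x|/|X_T|)^\theta$, for $|x|\le1$, are therefore uniformly integrable. By (4), $|X_T|/|x|\to|M_Ty|$ when $x\to0$ and $x/|x|\to y$. By compactness of the simplex,
$$\mathbb E_x|X_T|^{-\theta}\le(1-\theta/2)|x|^{-\theta}$$
for all small $x$. For the remaining $x$, the left side is bounded by (5). Thus $P_T\Lambda\le\rho\Lambda+C$, which we iterate. Intermediate times are controlled by (5) and Jensen's inequality. ∎

The next lemma is Harris' theorem together with its order-theoretic version (compare [4, 11]). The proof adapts [6]. Let $\preceq$ be either equality or the coordinatewise order, and let $d$ be $d_{TV}$ or $d_\uparrow$ respectively.

**Lemma 5.** *Let $r>0$, and let $Y\subset\mathcal X$ be nonempty, relatively closed and invariant. Suppose that for each compact $K\subset Y$ there are $t,\varepsilon>0$ such that solutions started at any $x,x'\in K$ can be coupled with $\mathbb P(X_t\preceq X'_t)\ge\varepsilon$. Then $Y$ carries a unique invariant probability, and convergence is exponential in $d$ on $Y$.*

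*Proof.* Lemma 4 and the Krylov–Bogoliubov argument give an invariant probability $\pi$ on $Y$ with $\pi\Lambda<\infty$.

Put $R=4C_1/(1-\rho)$ and $K=Y\cap\{\Lambda\le R\}$. By continuing both copies with the same noise, we may assume that the corresponding $t$ is a multiple of $T$. Put $\beta=\varepsilon/(2C_1)$ and $s=\Lambda(x)+\Lambda(x')$.

The semigroup preserves the class of bounded $\preceq$-nondecreasing functions. Suppose such a function satisfies $f(x)-f(x')\le2+\beta s$ for all $x,x'\in Y$. Use any coupling when $s>R$, and the given one when $s\le R$. This yields
$$P_tf(x)-P_tf(x')\le\begin{cases}2+\beta\frac{1+\rho}2s,&s>R,\\[2pt] 2-\varepsilon+\beta\rho s,&s\le R.\end{cases}$$
Both bounds are at most $\alpha(2+\beta s)$ for a constant $\alpha<1$.

Iterating and integrating against $\pi$ gives $d(P_{kt}(x,\cdot),\pi)\le C\alpha^k\Lambda(x)$. The distance to $\pi$ is nonincreasing in time, so the estimate extends to all times. It also implies uniqueness. ∎

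### 2.3 Two classical theorems

We write $[G,Z]=Z'G-G'Z$ for the Lie bracket, where a prime denotes the Jacobian. For a Stratonovich equation, let $\mathfrak g$ be the Lie algebra generated by the drift and the noise fields. Let $\mathfrak h$ be the ideal of $\mathfrak g$ generated by the noise fields. The *parabolic Hörmander condition* at $x$ says that $\mathfrak h(x)$ is the whole tangent space.

- **Hörmander [9], Ichihara–Kunita [10].** If this condition holds everywhere on a manifold, the diffusion has a transition density that is smooth in $(t,x,y)$ for $t>0$. Every invariant probability has a smooth density.
- **Nagano [12].** If the vector fields are real analytic, every point lies on a small embedded analytic submanifold $\mathcal M$ with $T_x\mathcal M=\mathfrak g(x)$ for all $x\in\mathcal M$.

## 3. The brackets of the logistic system

In §§3–4 we use the coordinates $\kappa_ix_i$ and write $A$ for $\hat A$. This matrix is irreducible, with nonnegative off-diagonal entries. The drift and the noise fields are
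$$F(x)=Ax-x^2,\qquad H_v(x)=vx\quad(v\in V).$$
Put $\tilde A=A-2\operatorname{diag}c$, so that $\tilde A\mathbf 1=0$ and $q=\tilde Ac+c^2$. In terms of $\xi=x-c$,
$$F=q+\tilde A\xi-\xi^2,\qquad H_v=vc+v\xi.\tag{6}$$

Every subalgebra of $\mathbb R^n$ is spanned by the indicators of disjoint sets, which we call its blocks. The subalgebras containing $\mathbf 1$ therefore correspond to partitions. A partition is synchronous exactly when its algebra $W$ satisfies
$$V\subset W,\qquad cV\subset W,\qquad q\in W,\qquad\tilde AW\subset W.\tag{7}$$
The last inclusion is equivalent to (S3) because $\tilde A\mathbf 1=0$.

These conditions are stable under intersection. So there is a smallest such algebra $W_*$, and it corresponds to $\mathcal P_*$. We have $L=c+W_*$. By (6), the fields $F$ and $H_v$ are tangent to $L$. Hence $\mathfrak h(x)\subset W_*$ for $x\in L$.

**Proposition 6.** *If $V\neq\{0\}$, then $\mathfrak h(x)=W_*$ for every $x\in L^\circ$.*

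### Step 0: reduction to one point

Choose a nonzero $\gamma\in V$, nonconstant unless $V=\mathbb R\mathbf 1$. After changing its sign and scaling it, we may assume that $\mu:=\max_i\gamma_i>0$ and that $A+\operatorname{diag}\gamma$ has positive Perron eigenvalue. Put $H=H_\gamma$, and let $\psi_t$ be the flow of $F+H$.

We recall the classical argument showing that there is an equilibrium $x^*>0$ with
$$\psi_t(x)\to x^*\quad\text{uniformly on compact subsets of }\mathcal X.\tag{8}$$
Let $\zeta>0$ be the Perron vector. For small $\varepsilon$ and large $R$, the orbit of $\varepsilon\zeta$ increases and the orbit of $R\zeta$ decreases. Their limits are equilibria $0<x^-\le x^+$. Both matrices $A+\operatorname{diag}(\gamma-x^\pm)$ have Perron eigenvalue $0$, so strict monotonicity of that eigenvalue gives $x^-=x^+$. Order preservation gives (8).

Since $L^\circ$ is nonempty and invariant, $x^*\in L$.

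It is enough to prove
$$\mathfrak g(x^*)\supset W_*.\tag{9}$$
Indeed, $\mathfrak g=\mathfrak h+\mathbb R(F+H)$ and $(F+H)(x^*)=0$. So (9) gives $\mathfrak h(x)=W_*$ at $x^*$, and hence at nearby points of $L$.

Now let $x\in L^\circ$ and $Z\in\mathfrak h$. The function $t\mapsto\psi_t'(x)^{-1}Z(\psi_tx)$ is analytic on $[0,\infty)$. Its derivatives at $0$ are $(\operatorname{ad}_{F+H}^kZ)(x)\in\mathfrak h(x)$, so all its values lie in $\mathfrak h(x)$. Thus $\dim\mathfrak h(x)\ge\dim\mathfrak h(\psi_tx)$. By (8), the right side equals $\dim W_*$ for large $t$.

To prove (9), let $\mathcal M\subset(0,\infty)^n$ be Nagano's manifold through $x^*$. Let $\mathfrak t$ be the Lie algebra of all analytic vector fields on $(0,\infty)^n$ that are tangent to $\mathcal M$. It contains $\mathfrak g$.

If $G,Z\in\mathfrak t$ and $\phi_t$ is the flow of $G$, then
$$(\phi_t^*Z)(x):=\phi_t'(x)^{-1}Z(\phi_tx)\in T_x\mathcal M\qquad(x\in\mathcal M,\ |t|\text{ small}).\tag{10}$$
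When this function of $t$ is rational, all its Laurent coefficients lie in $T_x\mathcal M$, whether taken at a real pole or at infinity. To see this, apply any linear form that vanishes on $T_x\mathcal M$.

For $\lambda\in\mathbb R$, let $\chi_\lambda$ be the indicator of $\{i:\gamma_i=\lambda\}$, and let $R_\lambda=\chi_\lambda\mathbb R^n$. Let $A_\lambda$ be the matrix that keeps only the entries $A_{ij}$ with $\gamma_j-\gamma_i=\lambda$. Thus $A_\lambda R_\nu\subset R_{\nu-\lambda}$, and
$$F=\sum_\lambda F_\lambda,\qquad F_\lambda=A_\lambda x-\chi_\lambda x^2,\qquad[H,F_\lambda]=\lambda F_\lambda.$$
Each $F_\lambda$ is a polynomial in $\operatorname{ad}_H$ applied to $F$, so it belongs to $\mathfrak t$.

### Step 1: one constant field is enough

Let $W$ be the space of constant fields in $\mathfrak t$. We show that **if $W\ne\{0\}$, then $W\supset W_*$.** This implies (9).

Since $[w,[w',F]]=-2ww'$, the space $W$ is a subalgebra of $\mathbb R^n$. For one of its blocks $B$, write
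$$[\mathbf 1_B,F]=g+S,\qquad g=\mathbf 1_{B^c}A\mathbf 1_B,\qquad S(x)=\mathbf 1_B(A\mathbf 1_B-2x).$$

The fields $g$ and $S$ commute. Let $\mathcal Q$ be the finite-dimensional space of polynomial fields of degree at most two. On $\mathcal Q$, the operator $\operatorname{ad}_g$ is nilpotent. The operator $\operatorname{ad}_S$ is diagonalisable, since $S$ becomes a diagonal linear field after a translation.

By the Jordan decomposition, $\operatorname{ad}_g$ is a polynomial in $\operatorname{ad}_{g+S}$. It therefore preserves $\mathcal Q\cap\mathfrak t$. Hence $-2g^2=\operatorname{ad}_g^2F\in W$. Since $g\ge0$ and $W$ is spanned by disjoint indicators, $g\in W$.

It follows that whenever $j$ lies in a block and $A_{ij}>0$, the patch $i$ also lies in a block. By irreducibility the blocks cover all patches, so $\mathbf 1\in W$.

Now $[\mathbf 1,F]=-2\xi$ belongs to $\mathfrak t$. Bracketing with $\xi$ multiplies a field that is homogeneous of degree $k$ in $\xi$ by $k-1$. So each homogeneous term in (6) belongs to $\mathfrak t$. This gives
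$$q\in W,\qquad vc\in W,\qquad v=[\mathbf 1,v\xi]\in W,\qquad \tilde Aw=[w,\tilde A\xi]\in W$$
for all $v\in V$ and $w\in W$. Thus $W$ satisfies (7), and $W\supset W_*$.

### Step 2: a constant field when $\gamma$ is nonconstant

Let $I=\{i:\gamma_i=\mu\}$, a proper subset of the patches, and put $N=A_\mu$. The matrix $N$ is nonnegative and nilpotent, and its rows indexed by $I$ vanish.

Use the coordinates $y_j=1/x_j$ for $j\in I$, together with $z=\mathbf 1_{I^c}x$. The flow $\phi_t$ of $F_\mu$ solves
$$\dot y_j=1,\qquad \dot z=Nz+\sum_{j\in I}\frac{Ne_j}{y_j}.$$
Apply Duhamel's formula, writing $e^{(t-s)N}=e^{(t+y_j)N}e^{-(s+y_j)N}$. With $\ell_j=\log(1+t/y_j)$, this gives
$$z(t)=e^{tN}z+\sum_{j\in I}\ell_j\,e^{(t+y_j)N}Ne_j+(\text{a polynomial in }t,y).\tag{11}$$

**Case A: $N\mathbf 1_I\ne0$.** Fix $x\in\mathcal M$. Let $(F_0^y,F_0^z)$ be the components of $F_0$ at $\phi_tx$. Then
$$\phi_t^*F_0=\Big(F_0^y,\ e^{-tN}\big(F_0^z-\partial_yz(t)\,F_0^y\big)\Big),\qquad F_0^z=A_0z(t)-\chi_0z(t)^2.$$

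The component $F_0^y$ depends only on the $y_j+t$, and it is rational in $t$. By (11), both $z(t)$ and $\partial_yz(t)$ are affine in the $\ell_j$, with coefficients rational in $t$. So $\phi_t^*F_0$ is a polynomial of degree at most two in the $\ell_j$, over $\mathbb R(t)$.

For $j\in I$ we have $N^ke_j\in R_{(1-k)\mu}$, so $\chi_0e^{(t+y_j)N}Ne_j=Ne_j$. The quadratic part of $\phi_t^*F_0$ is therefore
$$\Big(0,\ -e^{-tN}\Big(\sum_{j\in I}\ell_jNe_j\Big)^2\Big).$$

The distinct functions among the $\ell_j$ are algebraically independent over $\mathbb R(t)$. Indeed, analytic continuation around the distinct points $-y_j$ adds independent integer multiples of $2\pi i$ to them. Group together equal $\ell_j$, and apply a linear form vanishing on $T_x\mathcal M$. By (10), it annihilates every coefficient of the quadratic part.

Summing these coefficients at $t=0$ gives $(N\mathbf 1_I)^2\in T_x\mathcal M$. This holds for every $x\in\mathcal M$, so $0\ne(N\mathbf 1_I)^2\in W$.

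**Case B: $N\mathbf 1_I=0$.** Then $Ne_j=0$ for $j\in I$, and $\phi_t(y,z)=(y+t\mathbf 1,e^{tN}z)$.

By irreducibility, $A_{ij}>0$ for some $j\in I$ and $i\notin I$. Put $\nu=\gamma_i$ and $\lambda=\mu-\nu>0$. Then $g:=A_\lambda\mathbf 1_I\ne0$, so $\lambda\ne\mu$. Consequently $F_\lambda$ has no components in $I$, and
$$\phi_t^*F_\lambda=\Big(0,\ \sum_{j\in I}\frac{e^{-tN}A_\lambda e_j}{t+y_j}+\text{a polynomial in }t\Big).$$
Summing the residues at the finite poles shows that
$$G(x):=\sum_{j\in I}e^{N/x_j}A_\lambda e_j\in\mathfrak t.$$

Return to the coordinates $x$. The field $G$ depends only on $\chi_\mu x$, and takes values in $\bigoplus_{k\ge0}R_{\nu-k\mu}$. It satisfies
$$\chi_\nu G=g,\qquad \chi_\mu G=\chi_{\mu+\nu}G=0.$$
Since $\chi_\mu F_\nu=A_\nu(\chi_{\mu+\nu}x)$, we find
$$[G,F_\nu]=A_\nu G-2gx-G'A_\nu(\chi_{\mu+\nu}x).$$

This field has no components in $I$, so $G'$ annihilates it. Its first and third terms depend only on $\chi_\mu x$ and $\chi_{\mu+\nu}x$, so their derivatives along $G$ vanish. Hence
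$$[G,[G,F_\nu]]=-2g^2,$$
which is a nonzero element of $W$.

In both cases, Step 1 gives (9).

### Step 3: the case $V=\mathbb R\mathbf 1$

Now $F_0=Ax$ and $F_\mu=-x^2$. In the coordinates $y=1/x$, these fields are $-y^2A(1/y)$ and $\mathbf 1$.

Let $U$ be the space of fields in $\mathfrak t$ that are constant in the coordinates $y$. Then $\mathbf 1\in U$. For $w\in U$, (10) gives
$$(y+tw)^2A\big((y+tw)^{-1}\big)\in T_y\mathcal M.$$
Expand this rational function at $t=\infty$. For $w=\mathbf 1$, the coefficient of $t$ gives $2c=A\mathbf 1\in U$.

For a general $w$, with support $J$, the coefficient of $t^2$ gives $w^2A(\mathbf 1_{J^c}/y)\in\mathfrak t$. Translate this new field by $t\mathbf 1$ and take the coefficient of $1/t$. We obtain
$$w^2A\mathbf 1_{J^c}\in U\qquad(w\in U,\ J=\operatorname{supp}w).\tag{12}$$

Suppose that $w\neq0$ has minimal support in $U$. Then every vector of $U$ supported in $J$ is a multiple of $w$. If $J^c=\emptyset$, apply this to $\mathbf 1$. Otherwise apply it to the vector in (12), which is nonnegative and, by irreducibility, nonzero. In either case $w\ge0$ or $w\le0$.

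Every vector of a subspace of $\mathbb R^n$ is a sum of minimal-support vectors of that subspace, with no cancellation in any coordinate [15]. Hence $U$ is closed under taking positive parts.

For $w\in U$, the vector $w^2$ is a linear combination of $\mathbf 1$, $w$ and finitely many vectors $(w-s\mathbf 1)^+$. So $U$ is a subalgebra containing $\mathbf 1$.

Applying (12) to $w=\mathbf 1_{B^c}$, for each block $B$ of $U$, gives (S3). That is, $\tilde AU\subset U$. Since $c\in U$, we also have $q=\tilde Ac+c^2\in U$. Thus $U$ satisfies (7), and $U\supset W_*$.

Finally, $c\in cV\subset W_*$, so $x^*$ is a positive element of the algebra $L=W_*$. In the coordinates $x$, the field $w\in U$ is $-x^2w$. Therefore
$$\mathfrak g(x^*)=T_{x^*}\mathcal M\supset(x^*)^2W_*=W_*.$$
This proves (9), and hence Proposition 6. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Invariance.** For $v\in V$, multiplication by $e^v$ is the time-one flow of $H_v$, so it maps $L$ onto $L$. The right side of (2), namely $e^{-\omega_t}F(e^{\omega_t}z)$, is therefore tangent to $L$. Forward and backward uniqueness for (2) give
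$$X_t\in L\iff X_0\in L.\tag{13}$$

By Proposition 6, the diffusion on $L^\circ$ has a smooth transition density $p_t$. Choose $z\in L^\circ$ with $p_1(x^*,z)>0$. Then $p_1$ is bounded below by a positive constant on $O\times O'$, where $O$ and $O'$ are neighbourhoods of $x^*$ and $z$ in $L^\circ$.

**Coupling on $L$.** Let $K\subset L\cap\mathcal X$ be compact. By (8), (13) and steering with $\omega_s=s\gamma$, we have $\inf_KP_t(\cdot,O)>0$ for some $t$. The laws $P_{t+1}(x,\cdot)$, $x\in K$, therefore dominate a common nonzero measure. So Lemma 5 applies on $L\cap\mathcal X$, with $\preceq$ taken to be equality.

**Coupling on $\mathcal X$.** Since $\mathbf 1\in W_*$, the set $O'$ contains $z\pm s\mathbf 1$ for small $s$. So $P_1(x^*,\cdot)$ charges both open sets $\{y<z\}$ and $\{y>z\}$. By lower semicontinuity, $P_1(x,\cdot)$ gives both sets uniformly positive mass for $x$ in a neighbourhood of $x^*$ in $\mathcal X$.

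By (8), any compact $K\subset\mathcal X$ can be steered into that neighbourhood at a common time $t$. Independent solutions started in $K$ then satisfy $X_{t+1}<z<X'_{t+1}$ with probability bounded below. So Lemma 5 applies on $\mathcal X$ with the coordinatewise order.

**Conclusion.** The second coupling proves (a). By uniqueness, $\pi$ is also the invariant probability on $L\cap\mathcal X$. Solutions are strictly positive for $t>0$, so $\pi(L^\circ)=1$. Proposition 6 and Hörmander's theorem now give (b). The first coupling and (13) give (c). ∎

*Proof of Corollary 2.* Theorem 1 settles both directions when $r>0$ and $\Sigma\ne0$. If $\Sigma=0$, then $P_t(x,\cdot)$ is a point mass, so (i) fails.

Suppose $r\le0$. We use the comparison argument of [14]. If there were an invariant probability on $\mathcal X$, there would be a strictly positive, ergodic, stationary solution. By (3),
$$X_t\le\exp\Big(-\int_0^t\min_iX_i(s)\,ds\Big)M_tX_0.$$
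Birkhoff's theorem and $r\le0$ then force $X_t\to0$ almost surely. This contradicts stationarity. ∎

## 5. Proof of Theorem 3

We return to the original coordinates and to general $b$.

### Part (a)

Let $x^{(k)}$ solve $\dot x=Ax-xb(x)+kvx$ from a fixed positive point. Call a patch $i$ *good* if, for every $\tau\in(0,1]$,
$$\inf_{s\in[\tau,1]}x_i^{(k)}(s)\to\infty\qquad(k\to\infty).$$
For each $R$ there is a constant $C_R$ such that, whenever $x_i^{(k)}\le R$,
$$\dot x_i^{(k)}\ge(kv_i-C_R)x_i^{(k)}+\sum_{j\ne i}A_{ij}x_j^{(k)}.$$
So $i$ is good if $v_i>0$. Since $v\ge0$, it is also good if $A_{ij}>0$ for some good $j\neq i$. By irreducibility, every patch is good.

Let $K\subset\mathcal X$ be compact. Choose $R$ such that $P_2(x,\{y\le R\mathbf 1\})\ge\frac12$ on $K$. Every solution is positive at time $1$. By the preceding paragraph, every $x\in K$ can therefore be steered into $\{y>R\mathbf 1\}$ at time $2$. Independent copies thus satisfy the hypothesis of Lemma 5 for the coordinatewise order. ∎

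### Part (b)

We first obtain a minorisation at low density from the linear equation, and then steer every compact set there.

Since $v>0$, there is $k_0\in\mathbb R$ such that $A^0=A+k_0\operatorname{diag}v$ has Perron eigenvalue $0$. Let $y_0,p_0>0$ be its right and left Perron vectors, normalised by $p_0\cdot y_0=1$.

**Step 1: $M_1y_0$ has a density.** Choose $\gamma\in V$ outside finitely many proper subspaces, so that its coordinates are distinct and $\gamma_j-\gamma_k$ is attained by no other edge. For the linear equation, $\mathfrak h$ is a space of matrices. Decomposing $A$ under $\operatorname{ad}_{\operatorname{diag}\gamma}$ shows that $e_ke_j^\top\in\mathfrak h$.

Let $Q=e^{t_1B_1}\cdots e^{t_mB_m}$, with each $B_l\in\{A,\operatorname{diag}\gamma\}$. Since $\mathfrak h$ is an ideal, it contains $Qe_ke_j^\top Q^{-1}$. For $y>0$ and small $t_l$ we have $e_j^\top Q^{-1}y\ne0$, so $Qe_k\in\mathfrak h(y)$. Differentiating gives $B_1\cdots B_me_k\in\mathfrak h(y)$.

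These vectors span a nonzero subspace invariant under $\operatorname{diag}\gamma$, hence a coordinate subspace. It is also invariant under the irreducible matrix $A$, so it is $\mathbb R^n$. Hörmander's condition thus holds on $(0,\infty)^n$, and $M_1y_0$ has a density.

**Step 2: minorisation near $\varepsilon y_0$.** The smooth map $\omega\mapsto M_1(\omega)y_0$ has surjective derivative at some path $\omega^0$. Otherwise, by the constant rank theorem at a point of maximal rank, it would send a nonempty open set of paths into a Lebesgue null set. That would contradict Step 1.

Choose smooth paths $h_1,\dots,h_n$, orthonormal in the Cameron–Martin space, such that
$$J=\partial_\eta\big|_{\eta=0}M_1(\omega^0+\eta\cdot h)y_0$$
is invertible. Write $E=\omega+\eta\cdot h$, where $\eta_i=\langle h_i,E-\omega^0\rangle$. This Cameron–Martin pairing is continuous on path space, by integration by parts.

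The vector $\eta$ is a nondegenerate Gaussian, independent of $\omega$. The path $\omega$ depends continuously on $E$ and equals $\omega^0$ when $E=\omega^0$. So it lies in each neighbourhood of $\omega^0$ with positive probability.

Consider
$$\Psi(\eta)=J^{-1}\big(\Phi_1^\varepsilon(y,\omega+\eta\cdot h)-M_1(\omega^0)y_0\big).$$
By (4), there are $\delta,\varepsilon_0>0$ and open neighbourhoods $O$ of $y_0$ and $\Omega$ of $\omega^0$ with the following property. For $\varepsilon<\varepsilon_0$, $y\in O$ and $\omega\in\Omega$, the map $\Psi-\mathrm{id}$ is $\frac12$-Lipschitz on the Euclidean ball $\bar B(0,\delta)$, and $\|\Psi(0)\|\le\delta/4$.

By the contraction principle, the image of $\Psi$ contains $B(0,\delta/4)$. Since $\Psi$ is $\frac32$-Lipschitz,
$$\operatorname{Leb}(\Psi^{-1}S)\ge(2/3)^n\operatorname{Leb}(S)$$
for every Borel subset $S$ of that ball. Integrate over $\eta$ and over $\omega\in\Omega$. For each $\varepsilon<\varepsilon_0$, we obtain a nonzero absolutely continuous measure $m_\varepsilon$ such that
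$$P_1(x,\cdot)\ge m_\varepsilon\qquad(x\in\varepsilon O).\tag{14}$$

**Step 3: steering into $\varepsilon O$.** Let $K\subset\mathcal X$ be compact. First use the control $\dot\omega=-hv$ with a large constant $h$. Since $b$ is bounded below, we may take $h$ so large that $\frac d{dt}|x|\le-|x|$ and that $A-h\operatorname{diag}v$ has Perron eigenvalue $s<0$.

Along these solutions, $\int_0^\infty\max_i|b_i(x_i(t))|\,dt$ is bounded uniformly over initial points in $K$. Pair (3) with the positive left Perron vector of $A-h\operatorname{diag}v$. This gives a compact set $K'\subset\mathcal X$ such that $x(t)\in e^{st}K'$ for all $t\ge0$.

Next use the control $\dot\omega=(k_0+u/\tau)v$ for a time $\tau$. First-order perturbation of the simple leading eigenvalue of $A^0$ gives
$$\exp(\tau A^0+u\operatorname{diag}v)\,y\ \longrightarrow\ e^{u\,p_0\cdot(vy_0)}(p_0\cdot y)\,y_0\qquad(\tau\to\infty),$$
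uniformly for bounded $u$ and $y$. For $y\in K'$, choose $u=u(y)$ so that the limit is $y_0$. These values of $u$ are bounded.

Fix $\tau$ so large that all these linear endpoints lie in a compact subset of $O$. Then fix $t$ so large that $\varepsilon=e^{st}<\varepsilon_0$ and, by (4), the rescaled nonlinear endpoints also lie in $O$.

Every point of $K$ has now been steered into $\varepsilon O$ at the same time $t+\tau$. By (14), there is $\delta'>0$ with
$$P_{t+\tau+1}(x,\cdot)\ge\delta'm_\varepsilon\qquad(x\in K).\tag{15}$$
Lemma 5 gives exponential convergence in $d_{TV}$.

**Step 4: absolute continuity.** Apply (15) to a compact set with $\pi(K)>0$. It shows that the absolutely continuous part $\pi_{ac}$ of $\pi$ is nonzero.

Each map $\Phi_t(\cdot,\omega)$ is injective and locally bi-Lipschitz, so $P_t$ preserves absolute continuity. Hence $\pi_{ac}P_t\le\pi_{ac}$. The two sides have the same mass, so they are equal. Uniqueness of $\pi$ gives $\pi=\pi_{ac}$. ∎

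**Remark.** Wherever convergence in total variation holds, so does the strong law: $t^{-1}\int_0^tf(X_s)\,ds\to\pi f$ almost surely, for every $f\in L^1(\pi)$ that is locally bounded on $\mathcal X$. Indeed, this event is shift invariant and has probability one under $\mathbb P_\pi$.
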